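\documentclass[a4paper,11pt]{article}
\usepackage[textwidth=430pt,textheight=630pt]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,mathtools}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\sG}{\mathsf{G}}\newcommand{\sH}{\mathsf{H}}\newcommand{\sL}{\mathsf{L}}
\newcommand{\sN}{\mathsf{N}}\newcommand{\sF}{\mathsf{F}}\newcommand{\sE}{\mathsf{E}}
\newcommand{\sJ}{\mathsf{J}}\newcommand{\sS}{\mathsf{S}}\newcommand{\st}{\mathsf{t}}
\newcommand{\fg}{\mathfrak{g}}\newcommand{\fh}{\mathfrak{h}}\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fn}{\mathfrak{n}}\newcommand{\fp}{\mathfrak{p}}\newcommand{\fL}{\mathfrak{L}}
\newcommand{\ff}{\mathfrak{f}}\newcommand{\fk}{\mathfrak{k}}\newcommand{\fs}{\mathfrak{s}}
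\newcommand{\cG}{\mathcal{G}}\newcommand{\cR}{\mathcal{R}}
\newcommand{\R}{\mathbb{R}}\newcommand{\Z}{\mathbb{Z}}
\newcommand{\act}{\triangleright}
\DeclareMathOperator{\Hom}{Hom}

\title{\bf Existence and Uniqueness of Adjustments\\ for Principal 3-Bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Gagliardo, Saemann and Tellez-Dominguez integrated the BRST Lie 3-algebroid of local connections to a Lie 3-groupoid, assuming that the structure 2-crossed module carries an adjustment. We determine exactly when this assumption can be met. A 2-crossed module whose homotopy groups are Lie groups is equivalent to an adjusted one if and only if the third adjustment map can be defined on the kernel of the boundary map. This restricted map also classifies adjustments up to St\"uckelberg fields and field redefinitions. The condition holds whenever the two higher homotopy groups are compact, and for connected homotopy groups it is a system of linear equations on the Lie 3-algebra. The adjusted model may have to be infinite-dimensional: over a connected matrix group, finite dimension can always be preserved precisely when the Levi subgroup has finite fundamental group. As an application, we give an explicit adjusted model for every categorified torus.
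\end{abstract}

\tableofcontents

\section{Introduction and results}

\paragraph{Motivation.} A connection on a higher principal bundle consists of differential forms of several degrees. With the most obvious definitions, its gauge transformations close only if all curvatures below the top degree vanish. One avoids this constraint by deforming the curvatures with an additional datum on the structure group, called an adjustment~\cite{SSS09,SS20,RSW26}.

For principal 3-bundles, the basic result is the integration theorem of Gagliardo, Saemann and Tellez-Dominguez~\cite[Theorem 3.7]{GSTD25}. To a 2-crossed module of Lie groups $\cG=(\sL\to\sH\to\sG)$ with an adjustment, it assigns a 3-groupoid of local connections and gauge transformations that differentiates to the BRST Lie 3-algebroid. It leaves open which Lie 3-groups satisfy its hypothesis. An adjustment consists of three smooth maps $\kappa_{1,2,3}$ subject to seven relations, some of them non-linear. Moreover, the existence of a solution depends on the 2-crossed module chosen to present the 3-group. Even the categorified tori that motivate~\cite{GSTD25} were adjusted there only under a strong vanishing condition.

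Existence results are known one degree lower. Tellez-Dominguez identified a class of adjustments on central crossed modules with connective structures on multiplicative gerbes~\cite{TD23}. Ludewig and Waldorf, who also use a restricted definition, proved that infinitesimal adjustments exist exactly when the Kassel--Loday class lies in the image of the Chern--Weil homomorphism~\cite{LW25}; see~\cite{Wal26} for the resulting connections. Kim treated crossed modules with compact, possibly disconnected, $\pi_0$~\cite{Kim26}. For 2-crossed modules, the adjusted cocycles have recently been recovered from a higher Atiyah sequence~\cite{BJ26}, with the adjustment as an input. We know of no earlier existence criterion in this case.

\paragraph{Key results.} We replace the hypothesis of the integration theorem by a necessary and sufficient condition on the 3-group. Throughout, the homotopy groups $\pi_0,\pi_1,\pi_2$ of $\cG$ are assumed to be Lie groups. For finite-dimensional $\cG$, this means that the boundary maps have closed images.

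Restricting $\kappa_3$ to $\ker(\sH\to\sG)$ gives a map that satisfies linear equations not involving $\kappa_1$ or $\kappa_2$. We call a solution of these equations a contraction, and we call $\cG$ infinitesimally central if it has one. This property is invariant under equivalences, and Proposition~\ref{prop:invariance} expresses it in terms of the homotopy groups.

Our main result is Theorem~\ref{thm:main}: \emph{a 2-crossed module is equivalent to an adjusted one, and so acquires a BRST Lie 3-groupoid, if and only if it is infinitesimally central.} The adjusted model arises by extending $\sG$ by a vector group and adding a contractible abelian factor. Every contraction is realized in this way. Two adjustments have the same contraction if and only if they agree up to such a factor and a linear field redefinition (Theorem~\ref{thm:unique}).

The vector groups are infinite-dimensional in general. In Section~\ref{sec:finite}, we show that they can be taken finite-dimensional if $\cG$ is finite-dimensional and $\pi_0$ is a matrix group with finitely many components whose Levi subgroup has finite fundamental group. The last condition is sharp: every connected Lie group violating it is the $\pi_0$ of a counterexample.

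The proof regards an adjustment as a descent of the adjoint complex to $\pi_0$. Once a contraction is given, the remaining obstructions are classes in the smooth cohomology of $\pi_0$, and we remove them by enlarging the spaces in which the curvatures take values. For crossed modules, the link between adjustments and this cohomology appears in~\cite{TD23}, and the curvature representation of $\pi_0$ is discussed in~\cite{Kim26}. We use the classical obstruction theory of crossed modules~\cite{EM47,Nee07} and the method of killing cohomology classes with representative functions~\cite{Hoc54,HM62}. The extension of $\sG$ is similar in spirit to the passage from lax to strict homotopies of 2-crossed module maps in~\cite{GM13}.

\paragraph{Applications.} Section~\ref{sec:examples} contains three consequences. First, every 2-crossed module with compact $\pi_1$ and $\pi_2$ has an adjusted model. Second, if the homotopy groups are connected, then any infinitesimal adjustment guarantees an adjusted model. This needs no period condition, and the infinitesimal adjustment may have a non-zero ternary map $\kappa_4$, which the finite theory of~\cite{GSTD25} excludes. Third, a categorified torus violating the vanishing condition of~\cite{GSTD25} has no adjustment at all, but an explicit equivalent 2-crossed module does.

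\section{Adjustments and contractions}

\subsection{Preliminaries}

We use the conventions of~\cite{GSTD25} for 2-crossed modules; the axioms are recalled in Appendix~\ref{app:identities}. Vector spaces are convenient in the sense of~\cite{KM97}, Lie groups are modeled on them, and $\Hom$ denotes bounded linear maps. Finite-dimensional Lie groups are second countable.

For a 2-crossed module of Lie groups $\cG=(\sL\xrightarrow{\st}\sH\xrightarrow{\st}\sG)$, we put $\sN=\ker(\sH\to\sG)$ and
\begin{equation}
\sF=\pi_0=\sG/\st(\sH)~,\qquad \pi_1=\sN/\st(\sL)~,\qquad \pi_2=\ker(\sL\to\sH)~.
\end{equation}
All 2-crossed modules are assumed to be \emph{smoothly separable}. That is, the kernels and images of $\st$ are Lie subgroups, the $\pi_i$ are finite-dimensional Lie groups, and the maps $\sL\to\st(\sL)$, $\sN\to\pi_1$, $\sH\to\st(\sH)$ and $\sG\to\pi_0$ are smooth principal bundles. We write $\fn$ and $\fp_i$ for the Lie algebras of $\sN$ and $\pi_i$.

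The \emph{adjoint complex} is $\fL=(\fl\to\fh\to\fg)$, placed in degrees $-2,-1,0$. It is \emph{split}, meaning that it is the direct sum of its cohomology $\fp_2\oplus\fp_1\oplus\fp_0$ and a contractible complex. The differential of every complex is denoted by $\st$, and $[\st,\varphi]=\st\varphi-(-1)^{|\varphi|}\varphi\st$. We write $g$ for the chain automorphism of $\fL$ defined by $g\in\sG$, and we abbreviate $\bar h=\st(h)$ for $h\in\sH$. An $\sF$-module $V$ is a smooth representation of $\sF$. The group $\sG$ acts on $\Hom(V,\fL)$ by $g\cdot\varphi=g\varphi g^{-1}$.

A \emph{weak equivalence} is a morphism of 2-crossed modules inducing isomorphisms of the Lie groups $\pi_i$. Two 2-crossed modules are \emph{equivalent} if they are joined by a zigzag of weak equivalences. We need two examples.
\begin{enumerate}
\item If $\tilde\sG\to\sG$ is an extension by a vector group, we have the \emph{pullback} $\tilde\cG=(\sL\to\sH\times_\sG\tilde\sG\to\tilde\sG)$. Its Peiffer lifting and its action on $\sL$ are those of $\cG$.
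\item A contractible complex $K$ in degrees $-2,-1,0$ is a 2-crossed module with trivial actions and trivial Peiffer lifting, so we can form $\cG\times K$.
\end{enumerate}
In both cases the projection to $\cG$ is a weak equivalence. The additional gauge fields are of St\"uckelberg type.

\subsection{Adjusted 2-crossed modules}

For $a,b,h\in\sH$ and $\ell\in\sL$, define an endomorphism $\tau_h$ of $\fL$ of degree $-1$ and endomorphisms $\omega_{a,b}$, $\sigma_\ell$ of degree $-2$ by
\begin{equation}
\begin{aligned}
\tau_hX&=h(X\act h^{-1})~,&\qquad \tau_hY&=-\{Y,h\}-\{h,Y\}~,\\
\omega_{a,b}X&=\{a,\tau_bX\}~,& \sigma_\ell X&=\ell(X\act\ell^{-1})
\end{aligned}
\end{equation}
for $X\in\fg$ and $Y\in\fh$. These maps are $\sG$-equivariant; for example, $g\tau_hg^{-1}=\tau_{g\act h}$. The following identities are proved in Appendix~\ref{app:identities}.

\begin{lemma}\label{lem:identities}
For $a,b,h\in\sH$ and $\ell,\ell'\in\sL$, we have
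\begin{subequations}
\begin{align}
[\st,\tau_h]&=\bar h-1~,\label{I1}\\
\tau_{ab}&=\tau_a+\bar a\tau_b+[\st,\omega_{a,b}]~,\label{I2}\\
\omega_{a,b}+\omega_{ab,h}&=\omega_{a,bh}+\bar a\omega_{b,h}~,\label{I3}\\
\tau_{\st(\ell)}=[\st,\sigma_\ell]~,\qquad \sigma_{\ell\ell'}&=\sigma_\ell+\sigma_{\ell'}+\omega_{\st(\ell),\st(\ell')}~.\label{I4}
\end{align}
If $\ell=\{a,b\}$ and $b'=\bar a\act b$, then
\begin{equation}\label{I5}
\omega_{a,b}=\sigma_\ell+\omega_{\st(\ell),b'a}+\omega_{b',a}+\tau_{b'}\tau_a~.
\end{equation}
\end{subequations}
\end{lemma}

We combine the adjustment maps $\kappa_1:\sG\times\fg\to\fh$, $\kappa_2:\sG\times\fh\to\fl$ and $\kappa_3:\sH\times\fg\to\fl$ into endomorphisms of $\fL$:
\begin{equation}
\kappa(g)X=\kappa_1(g,X)~,\qquad \kappa(g)Y=-\kappa_2(g,Y)~,\qquad k(h)X=\kappa_3(h^{-1},X)~.
\end{equation}
In this notation, \cite[Definition 3.5]{GSTD25} reads as follows.

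\begin{definition}
An \emph{adjustment} on $\cG$ consists of smooth maps $\kappa:\sG\to\Hom^{-1}(\fL,\fL)$ and $k:\sH\to\Hom^{-2}(\fL,\fL)$, vanishing at the units, such that, with $\nu(g)=g-[\st,\kappa(g)]$,
\begin{subequations}\label{R}
\begin{align}
\kappa(g_1g_2)&=g_1\kappa(g_2)+\kappa(g_1)\nu(g_2)~,\label{R1}\\
\kappa(\bar h)&=\tau_h-[\st,k(h)]~,\label{R2}\\
k(ab)&=k(a)+\bar ak(b)+\omega_{a,b}~,\qquad k(\st(\ell))=\sigma_\ell~,\label{R3}\\
k(g\act h)\nu(g)&=gk(h)+\tau_{g\act h}\kappa(g)~.\label{R4}
\end{align}
\end{subequations}
\end{definition}

Each of the first two lines has one component on $\fg$ and one on $\fh$, which accounts for the seven relations. By~\eqref{R1}, $\nu$ is a representation of $\sG$ by chain maps. By~\eqref{R2} and~\eqref{I1}, it is trivial on $\st(\sH)$. Thus $(\fL,\nu)$ is a complex of $\sF$-modules.

\begin{theorem}[{\cite[Theorem 3.7]{GSTD25}}]\label{thm:GSTD}
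For an adjusted 2-crossed module $\cG$ and a manifold $U$, the local connections $(A,B,C)\in\Omega^1(U,\fg)\times\Omega^2(U,\fh)\times\Omega^3(U,\fl)$ and their adjusted 1-, 2- and 3-gauge transformations form a 3-groupoid $\mathscr B(U,\cG)$. It differentiates to the BRST Lie 3-algebroid $\mathfrak A(U,\cG)$.
\end{theorem}

The proof of this theorem is a computation with the axioms and does not use finite dimensionality. In~\cite{GSTD25}, the theory is also applied to loop groups.

\subsection{Stabilizers}

Lemma~\ref{lem:identities} has a group-theoretic meaning. Let $V$ be an $\sF$-module and $x\in\Hom(V,\fg)$. Put
\begin{equation}
\begin{aligned}
\sG_x&=\{(g,y)\in\sG\times\Hom(V,\fh)\mid \st y=g\cdot x-x\}~,\\
\sH_x&=\sH\times\Hom(V,\fl)~,
\end{aligned}
\end{equation}
with products
\begin{equation}
(g,y)(g',y')=(gg',y+g\cdot y')~,\qquad (a,z)(b,w)=(ab,z+\bar aw+\omega_{a,b}x)~.
\end{equation}
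Let $\sG_x$ act on $\sL$ through $\sG$, and define
\begin{equation}\label{eq:stabilizer}
\begin{gathered}
\st_x(\ell)=(\st(\ell),\sigma_\ell x)~,\qquad \st_x(h,z)=(\bar h,\tau_hx-\st z)~,\\
(g,y)\act(h,z)=(g\act h,\;g\cdot z+\tau_{g\act h}y)~.
\end{gathered}
\end{equation}

\begin{lemma}\label{lem:stabilizer}
The sequence $\sL\to\sH_x\to\sG_x$ is a complex of groups. The group $\sG_x$ acts on $\sH_x$ by automorphisms, and both maps $\st_x$ are equivariant. For $u=(a,z)$ and $v=(b,w)$ in $\sH_x$,
\begin{equation}\label{eq:peiffer}
uvu^{-1}=\st_x(\{a,b\})\,\big(\st_x(u)\act v\big)~.
\end{equation}
\end{lemma}

\begin{proof}
The product of $\sH_x$ is associative by~\eqref{I3}. The second map $\st_x$ takes values in $\sG_x$ by~\eqref{I1} and is a homomorphism by~\eqref{I2}, both evaluated on $\fg$. By~\eqref{I4}, the first map is a homomorphism and the composite is trivial.

Equivariance of $\tau$ shows that~\eqref{eq:stabilizer} defines an action. Now substitute $g\cdot x=x+\st y$. Multiplicativity of the action becomes~\eqref{I2} evaluated on $y$. Equivariance of the first and the second map $\st_x$ becomes~\eqref{I4} and~\eqref{I1}, respectively, evaluated on $y$.

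Finally, let $\ell=\{a,b\}$ and $b'=\bar a\act b$. Since $\tau_{b'}\st z=\bar b'z-z$, we have
\begin{equation}
\st_x(\ell)\,(\st_x(u)\act v)\,u=\big(ab,\;z+\bar aw+(\sigma_\ell+\omega_{\st(\ell),b'a}+\omega_{b',a}+\tau_{b'}\tau_a)x\big)~.
\end{equation}
This equals $uv$ by~\eqref{I5}.
\end{proof}

\subsection{Contractions}

\begin{definition}
A \emph{contraction} of $\cG$ is a smooth map $\iota:\sN\to\Hom(\fg,\fl)$ such that
\begin{equation}\label{eq:contraction}
[\st,\iota_h]=\tau_h~,\quad \iota_{ab}=\iota_a+\iota_b+\omega_{a,b}~,\quad \iota_{\st(\ell)}=\sigma_\ell~,\quad \iota_{g\act h}=g\iota_hg^{-1}
\end{equation}
for all $a,b,h\in\sN$, $\ell\in\sL$ and $g\in\sG$. We call $\cG$ \emph{infinitesimally central} if it has a contraction.
\end{definition}

The first relation says that $\st\iota_h=\tau_h$ on $\fg$ and that $\iota_h\st=-\tau_h$ on $\fh$.

\begin{lemma}\label{lem:restriction}
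If $(\kappa,k)$ is an adjustment, then $k|_\sN$ is a contraction.
\end{lemma}

\begin{proof}
The first three relations follow from~\eqref{R2} and~\eqref{R3}. For $h\in\sN$, the first relation gives $k(g\act h)\nu(g)=k(g\act h)g+\tau_{g\act h}\kappa(g)$. Comparison with~\eqref{R4} gives the fourth.
\end{proof}

We next describe contractions invariantly. The endomorphisms $\sigma_\ell$ for $\ell\in\pi_2$ and $\tau_h$ for $h\in\sN$ are cycles for $[\st,-]$. By~\eqref{I2} and~\eqref{I4}, their classes define smooth homomorphisms
\begin{equation}
[\sigma]:\pi_2\to\Hom(\fp_0,\fp_2)~,\qquad [\tau]:\pi_1\to\Hom(\fp_0,\fp_1)\oplus\Hom(\fp_1,\fp_2)~.
\end{equation}
Up to sign, these are the derivatives of the actions of $\pi_0$ on $\pi_2$ and $\pi_1$, and of the Whitehead pairing $\pi_1\times\pi_1\to\pi_2$ induced by $\{a,b\}\{b,a\}$.

Suppose that both vanish. Apply Lemma~\ref{lem:stabilizer} to $V=\fg$ with the trivial $\sF$-action and $x=\mathrm{id}$. By~\eqref{I2},
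\begin{equation}
\hat\sN=\{(h,z)\in\sN\times\Hom(\fg,\fl)\mid[\st,z]=\tau_h\}
\end{equation}
is a subgroup of $\sH_x$. It contains $\st_x(\sL)$ and lies in $\ker\st_x$, so by~\eqref{eq:peiffer} its commutators lie in $\st_x(\sL)$. The quotient $\sE=\hat\sN/\st_x(\sL)$ is therefore an extension of abelian Lie groups
\begin{equation}\label{eq:E}
0\to\Hom(\fp_0,\fp_2)\to\sE\to\pi_1\to0~.
\end{equation}
Exactness on the left uses $[\sigma]=0$, and exactness on the right uses $[\tau]=0$. The group $\sG$ acts on $\hat\sN$ and $\sE$ by $(h,z)\mapsto(g\act h,gzg^{-1})$, where $g$ now acts on $\fg$ by the adjoint action.

\begin{proposition}\label{prop:invariance}
The action of $\sG$ on $\sE$ descends to $\sF$. A 2-crossed module is infinitesimally central if and only if $[\sigma]=0$, $[\tau]=0$ and the extension~\eqref{eq:E} splits $\sF$-equivariantly. Contractions correspond bijectively to such splittings, and weak equivalences induce bijections of contractions.
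\end{proposition}

\begin{proof}
Let $v=(b,w)\in\hat\sN$, $a\in\sH$ and $u=(a,0)$. Write $(b',w')$ for the image of $v$ under $\bar a$. Then
\[
\bar aw=w'\bar a=w'(1+\st\tau_a)=w'-\tau_{b'}\tau_a~,
\]
so $(b',w')=\st_x(u)\act v$. By~\eqref{eq:peiffer}, this agrees with $uvu^{-1}$ modulo $\st_x(\sL)$. Exchanging $u$ and $v$ in~\eqref{eq:peiffer} and using $\st_x(v)=1$, we see that $uvu^{-1}$ agrees with $v$ modulo $\st_x(\sL)$. Hence $\st(\sH)$ acts trivially on $\sE$.

A contraction forces $[\sigma]=0$ and $[\tau]=0$. The relations~\eqref{eq:contraction} say that $h\mapsto(h,\iota_h)$ is an equivariant homomorphic section of $\hat\sN\to\sN$ which sends $\st(\ell)$ to $\st_x(\ell)$. Since $\hat\sN=\sN\times_{\pi_1}\sE$, this is the same as an equivariant splitting of~\eqref{eq:E}.

Let $\phi:\cG\to\cG'$ be a weak equivalence. It intertwines $\tau$, $\omega$ and $\sigma$, so it identifies $[\sigma]$ and $[\tau]$ on the two sides. If these vanish, let $\sE_\phi$ be the group of pairs $(h,z)\in\sN'\times\Hom(\fg,\fl')$ with $[\st,z]=\tau_h\phi$, modulo $\sL'$. As above, now with $x=\phi$, it is an extension of $\pi_1$ by $\Hom(\fp_0,\fp_2)$. The maps
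\[
\sE\to\sE_\phi~,\quad (h,z)\mapsto(\phi(h),\phi z)~,\qquad\quad \sE'\to\sE_\phi~,\quad (h,z)\mapsto(h,z\phi)
\]
are $\sG$-equivariant morphisms of extensions, hence isomorphisms.
\end{proof}

In particular, if contractions exist, they form an affine space over the equivariant homomorphisms $\pi_1\to\Hom(\fp_0,\fp_2)$.

\section{Adjusted models}

The relations~\eqref{R} are non-linear because $\nu$ depends on $\kappa$. We linearize them by letting the curvatures take values in an arbitrary complex of $\sF$-modules, and we then build this complex one degree at a time.

\subsection{Frames}

\begin{definition}
Let $V=(V_2\to V_1\to V_0)$ be a complex of $\sF$-modules, with $V_i$ in degree $-i$. A \emph{frame} $\Phi=(x,c,k)$ for $\cG$ on $V$ consists of a chain map $x:V\to\fL$ and smooth maps $c:\sG\to\Hom^{-1}(V,\fL)$ and $k:\sH\to\Hom(V_0,\fl)$ such that
\begin{subequations}\label{F}
\begin{align}
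c(g_1g_2)&=c(g_1)+g_1\cdot c(g_2)~,\qquad [\st,c(g)]=g\cdot x-x~,\label{F1}\\
c(\bar h)&=\tau_hx-[\st,k(h)]~,\label{F2}\\
k(ab)&=k(a)+\bar ak(b)+\omega_{a,b}x~,\qquad k(\st(\ell))=\sigma_\ell x~,\label{F3}\\
k(g\act h)&=g\cdot k(h)+\tau_{g\act h}c(g)~.\label{F4}
\end{align}
\end{subequations}
It is \emph{compatible} with a contraction $\iota$ if $k(h)=\iota_hx$ for $h\in\sN$. It is \emph{complete} if $V$ is split as a complex of vector spaces and $x$ is a quasi-isomorphism.
\end{definition}

We write $x_i$ and $c_i$ for the components on $V_i$. The frames on $V$ form a vector space, and an equivariant chain map $q:V'\to V$ pulls $\Phi$ back to a frame $\Phi q$ on $V'$. The substitution $\kappa(g)=c(g)\nu(g)$ identifies adjustments with frames on $(\fL,\nu)$ that have $x=\mathrm{id}$. Hence every frame with invertible $x$ defines an adjustment.

\begin{lemma}\label{lem:boundary}
For $\psi\in\Hom^{-1}(V,\fL)$, the formulas
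\[
x=[\st,\psi]~,\qquad c(g)=g\cdot\psi-\psi~,\qquad k(h)=-\tau_h\psi
\]
define a frame $\partial\psi$. It is compatible with every contraction.
\end{lemma}

\begin{proof}
Relation~\eqref{F1} is clear. By~\eqref{I1}, both sides of~\eqref{F2} equal $[\st,\tau_h]\psi$. On $V_0$ we have $x=\st\psi$, so~\eqref{F3} follows from~\eqref{I2} and~\eqref{I4} on $\fh$. Relation~\eqref{F4} is the equivariance of $\tau$. Finally, $\iota_h\st\psi=-\tau_h\psi$ for $h\in\sN$.
\end{proof}

\begin{lemma}\label{lem:stabilize}
A complete frame $\Phi$ for $\cG$ yields an adjustment on $\cG\times K$, where $K$ is a contractible direct summand of the complex of vector spaces $V$. If $\Phi$ is compatible with $\iota$, then the contraction of this adjustment corresponds to $\iota$.
\end{lemma}

\begin{proof}
Write $V=V^{\min}\oplus K$, where $V^{\min}$ has zero differential and $K$ is contractible. Then $\fL=x(V^{\min})\oplus K'$ with $K'$ contractible. Let $\sF$ act trivially on $K'$. Extending by zero, we regard $\Phi$ as a frame for $\cG\times K$ on $V\oplus K'$, and $\iota$ as a contraction of $\cG\times K$. The chain map
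\begin{equation}
x^\sharp:V\oplus K'\to\fL\oplus K~,\qquad x^\sharp(v,w)=(xv+w,\;\mathrm{pr}_Kv)
\end{equation}
is invertible. It differs from $x$ by two chain maps that factor through contractible complexes, so $x^\sharp=x+[\st,\psi]$ for some $\psi$. By Lemma~\ref{lem:boundary}, $\Phi+\partial\psi$ is a frame with chain map $x^\sharp$, and it is compatible with $\iota$ if $\Phi$ is.
\end{proof}

\subsection{The 2-form curvature}

We write $H^\bullet(\sF;-)$ for cohomology with smooth cochains. A \emph{cover} of an $\sF$-module $V$ is an equivariant map $V'\to V$ that has a linear section. By Lemma~\ref{lem:efface}, any class in $H^p(\sF;\Hom(V,\fp_i))$ with $p>0$ vanishes on some cover of $V$.

The groups constructed below are affine bundles over $\sG$, $\sH$, $\st(\sH)$ or $\sF$. Their charts come from the local sections provided by smooth separability and from a linear splitting of $\fL$. An extension of $\sF$ by a vector group has a global smooth section by a partition of unity, so it is classified by $H^2$.

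\begin{proposition}\label{prop:degree0}
Let $\iota$ be a contraction of $\cG$. Then there are a cover $V_0\to\fp_0$, an extension $\tilde\sG$ of $\sG$ by $\Hom(V_0,\fl)$, and a frame for the pullback $\tilde\cG$ on $(0\to0\to V_0)$ which is compatible with $\iota$ and induces the map $V_0\to\fp_0$.
\end{proposition}

\begin{proof}
Let $V_0\to\fp_0$ be a cover, initially the identity, and lift it to a linear map $x:V_0\to\fg$. Then $g\cdot x-x$ takes values in $\st(\fh)$, so $\sG_x$ is an extension of $\sG$ by $\Hom(V_0,\fn)$.

The map $h\mapsto(h,\iota_hx)$ embeds $\sN$ as a subgroup of $\ker\st_x\subset\sH_x$ containing $\st_x(\sL)$. This subgroup is $\sG_x$-stable, because
\[
g\cdot(\iota_hx)+\tau_{g\act h}y=\iota_{g\act h}(x+\st y)+\tau_{g\act h}y=\iota_{g\act h}x
\]
for $(g,y)\in\sG_x$. By~\eqref{eq:peiffer}, it is normal, and
\begin{equation}
\sJ=\sH_x/\sN\longrightarrow\sG_x
\end{equation}
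is a crossed module. The kernel of $\sJ\to\st(\sH)$ is $\Hom(V_0,\fl)$, and it maps to $\Hom(V_0,\fn)$ by $z\mapsto-\st z$. Hence this crossed module has kernel $\Hom(V_0,\fp_2)$, and its cokernel is an extension of $\sF$ by $\Hom(V_0,\fp_1)$.

All of this is natural under precomposition with covers of $V_0$. After passing to a cover, the class
\[
o_2\in H^2(\sF;\Hom(V_0,\fp_1))
\]
of the cokernel vanishes. Choose a splitting, and let $\sG'\subset\sG_x$ be the preimage of the resulting copy of $\sF$. Then $\sJ\to\sG'$ is a crossed module with cokernel $\sF$, and Lemma~\ref{lem:H3} assigns to it a class
\[
o_3\in H^3(\sF;\Hom(V_0,\fp_2))~.
\]
We pass to a further cover, carrying the splitting along, so that $o_3$ vanishes as well.

Lemma~\ref{lem:H3} now gives an extension $\sJ\to\tilde\sG\to\sF$ and a homomorphism $\tilde\sG\to\sG_x$ that extends $\sJ\to\sG_x$ and induces the conjugation action on $\sJ$. The composite $\tilde\sG\to\sG$ is an extension by $\Hom(V_0,\fl)$. We have equivariant identifications
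\[
\sH\times_\sG\tilde\sG=\sH\times_{\st(\sH)}\sJ=\sH_x~.
\]
Let $c:\tilde\sG\to\sG_x\to\Hom(V_0,\fh)$ and $k:\sH_x\to\Hom(V_0,\fl)$ be given by the second projections. By the definition of the products and by~\eqref{eq:stabilizer}, the triple $(x,c,k)$ satisfies~\eqref{F}, and $k(h)=\iota_hx$ on $\sN$.

These data still take values in the adjoint complex of $\cG$. That of $\tilde\cG$ is $\fl\to\fh\times_\fg\tilde\fg\to\tilde\fg$. Lift $x$ linearly to $\tilde x:V_0\to\tilde\fg$, and put $\tilde c(g)=(c(g),\,g\cdot\tilde x-\tilde x)$. The $\tilde\fg$-component of~\eqref{F1} holds by definition, and that of~\eqref{F2} holds by~\eqref{I1}. All other components are unchanged. Thus $(\tilde x,\tilde c,k)$ is the required frame.
\end{proof}

\subsection{The 3-form and 4-form curvatures}

The remaining two degrees need no further change of the 2-crossed module.

\begin{proposition}\label{prop:complete}
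Let $\Phi$ be a frame on $V$ that is compatible with a contraction $\iota$, and suppose that $V_0\to\fp_0$ is surjective. Then $\Phi=\Phi^+q$ for a complete frame $\Phi^+$ compatible with $\iota$ and an equivariant chain map $q:V\to V^+$.
\end{proposition}

\begin{proof}
\emph{Step 1: a two-term complex.} Put $Q=\{(v,Y)\in V_0\oplus\fh\mid x_0v=\st Y\}$. By~\eqref{F1}, $\sG$ acts on $Q$ by
\begin{equation}
g(v,Y)=(gv,\;gY-c_0(g)gv)~.
\end{equation}
The map $i:\fl\to Q$, $i(Z)=(0,\st Z)$, is equivariant. For $h\in\sH$, define $\vartheta_h:Q\to\fl$ by $\vartheta_h(v,Y)=\tau_hY+k(h)v$. Then
\begin{equation}\label{eq:theta}
i\vartheta_h=\bar h-1~,\quad \vartheta_hi=\bar h-1~,\quad \vartheta_{ab}=\vartheta_a+\bar a\vartheta_b~,\quad \vartheta_{g\act h}=g\vartheta_hg^{-1}~.
\end{equation}
The first two identities follow from~\eqref{I1} and~\eqref{F2}. In the third, the terms $-\omega_{a,b}\st Y$ from~\eqref{I2} and $\omega_{a,b}x_0v$ from~\eqref{F3} cancel. The fourth follows from~\eqref{F4}.

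For $h\in\sN$, compatibility with $\iota$ gives $\vartheta_h(v,Y)=\tau_hY+\iota_h\st Y=0$. Hence $\vartheta_h$ depends only on $\bar h$. By the first identity in~\eqref{eq:theta}, $\bar Q=Q/i(\fl)$ is an $\sF$-module. It fits into a linearly split exact sequence
\begin{equation}\label{eq:Qbar}
0\to\fp_1\to\bar Q\to V_0\to\fp_0\to0~.
\end{equation}

\emph{Step 2: degree $-1$.} For an $\sF$-module $W$, consider pairs consisting of a linear map $u:W\to Q$ and a smooth 1-cocycle $c_1:\sG\to\Hom(W,\fl)$ with
\begin{equation}\label{eq:degree1}
ic_1(g)=g\cdot u-u~,\qquad c_1(\bar h)=\vartheta_hu~.
\end{equation}
Write $u=(\st,x_1)$. Then~\eqref{eq:degree1} says exactly that $\st:W\to V_0$ is equivariant and that~\eqref{F1} and~\eqref{F2} hold on $W$. In particular, $V_1$ carries such a pair.

We construct another pair, on a cover $W\to\bar Q$. Lift the cover linearly to $u:W\to Q$. The group
\begin{equation}\label{eq:Gu}
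\sG^u=\{(g,y)\in\sG\ltimes\Hom(W,\fl)\mid iy=g\cdot u-u\}
\end{equation}
is an extension of $\sG$ by $\Hom(W,\fp_2)$. By~\eqref{eq:theta}, the map $\bar h\mapsto(\bar h,\vartheta_hu)$ embeds $\st(\sH)$ as a subgroup. It is normal: with $h'=g\act h$,
\[
(g,y)(\bar h,\vartheta_hu)(g,y)^{-1}=\big(\bar h',\;y+\vartheta_{h'}(u+iy)-\bar h'y\big)=(\bar h',\vartheta_{h'}u)~.
\]
The quotient $\sG^u/\st(\sH)$ is an extension of $\sF$, with a class
\[
o_2'\in H^2(\sF;\Hom(W,\fp_2))
\]
that is natural in $W$. Starting from $W=\bar Q$, we pass to a cover on which $o_2'$ vanishes. The preimage in $\sG^u$ of a splitting is then the graph of a cocycle $c_1$ satisfying~\eqref{eq:degree1}. Put $V_0^+=V_0$ and $V_1^+=V_1\oplus W$. From now on, $(u,c_1)$ denotes the sum of the two pairs.

\emph{Step 3: degree $-2$.} Put
\begin{equation}
V_2^+=\{(w,Z)\in V_1^+\oplus\fl\mid uw=iZ\}~,\qquad g(w,Z)=(gw,\;gZ-c_1(g)gw)~.
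\end{equation}
This is a representation of $\sG$ by~\eqref{eq:degree1}. It descends to $\sF$, since $\bar hZ-\vartheta_huw=\bar hZ-\vartheta_hiZ=Z$. Let $\st:V_2^+\to V_1^+$ and $x_2:V_2^+\to\fl$ be the projections. Then $V^+$ is a complex of $\sF$-modules, $x$ is a chain map, and $g\cdot x_2-x_2=c_1(g)\st$. We have thus obtained a frame $\Phi^+$ on $V^+$, with the same $k$ as $\Phi$.

The map $V_2^+\to V_1^+$ has kernel $\fp_2$, and its image is the kernel of the cover $V_1^+\to\bar Q$. A linear section of $\fl\to\st(\fl)$ splits it over its image. Together with~\eqref{eq:Qbar}, this shows that $\Phi^+$ is complete. Finally, let $q$ be the identity on $V_0$, the inclusion on $V_1$, and $(\st,x_2)$ on $V_2$. It is equivariant by~\eqref{F1} on $V_2$, and $\Phi^+q=\Phi$.
\end{proof}

\subsection{Integration theorem}

\begin{theorem}\label{thm:main}
For a smoothly separable 2-crossed module of Lie groups $\cG$, the following are equivalent.
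\begin{enumerate}
\item[(i)] $\cG$ is infinitesimally central.
\item[(ii)] There are an extension $\tilde\sG$ of $\sG$ by a vector group and a contractible complex $K$ such that $\cG^\sharp=\tilde\cG\times K$ admits an adjustment.
\item[(iii)] $\cG$ is equivalent to an adjusted 2-crossed module.
\end{enumerate}
Every contraction of $\cG$ arises from an adjustment as in (ii). For every manifold $U$, we then have a BRST Lie 3-groupoid $\mathscr B(U,\cG^\sharp)$ whose structure 3-group is equivalent to $\cG$ and which differentiates to $\mathfrak A(U,\cG^\sharp)$.
\end{theorem}

\begin{proof}
Given a contraction, Proposition~\ref{prop:degree0} provides $\tilde\cG$ and a compatible frame in degree $0$. Proposition~\ref{prop:complete} completes this frame, and Lemma~\ref{lem:stabilize} turns it into an adjustment with the given contraction. So (i) implies (ii). The projection $\cG^\sharp\to\cG$ is a weak equivalence, so (ii) implies (iii). By Lemma~\ref{lem:restriction} and Proposition~\ref{prop:invariance}, (iii) implies (i). The last assertion is Theorem~\ref{thm:GSTD} for $\cG^\sharp$.
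\end{proof}

\subsection{Uniqueness}

Let $\Phi$ and $\Phi^\sharp$ be the frames of adjustments on $\cG$ and on $\cG\times K$. We say that $\Phi$ \emph{embeds} into $\Phi^\sharp$ if
\begin{equation}\label{eq:embed}
\Phi^\sharp q=\Phi+\partial\psi
\end{equation}
for an equivariant chain map $q:(\fL,\nu)\to(\fL\oplus K,\nu^\sharp)$ and some $\psi\in\Hom^{-1}(\fL,\fL\oplus K)$. Then $q$ is the inclusion plus $[\st,\psi]$. In terms of connections, $\psi$ is the field redefinition $B\mapsto B+\psi F$, $C\mapsto C+\psi H$, which changes the adjusted 2-form and 3-form curvatures $F$ and $H$ to $qF$ and $qH$.

\begin{theorem}\label{thm:unique}
Two adjustments on $\cG$ embed into a common adjustment on $\cG\times K$, for some contractible $K$, if and only if they have the same contraction.
\end{theorem}

\begin{proof}
For $h\in\sN$, equation~\eqref{eq:embed} gives $k^\sharp(h)(1+\st\psi)=k(h)-\tau_h\psi$ on $\fg$. Since $k^\sharp(h)\st=-\tau_h$, we obtain $k(h)=k^\sharp(h)|_\fg$. So $\Phi^\sharp$ determines the contraction of $\Phi$.

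Conversely, let $\Phi_1$ and $\Phi_2$ have the same contraction. Together they define a compatible frame on $(\fL,\nu_1)\oplus(\fL,\nu_2)$. By Proposition~\ref{prop:complete}, there is a single complete frame $\Phi^+$ with $\Phi_j=\Phi^+q_j$ for $j=1,2$. The adjustment of Lemma~\ref{lem:stabilize} is defined by a frame $\Phi^++\partial\psi$, whose pullback along $q_j$ is $\Phi_j+\partial(\psi q_j)$.
\end{proof}

\section{Finite-dimensional models}\label{sec:finite}

\subsection{Existence}

A \emph{matrix group} is a Lie group with a faithful finite-dimensional representation. A \emph{Levi subgroup} $\sS\subset\sF$ is the connected Lie subgroup belonging to a maximal semisimple subalgebra.

\begin{theorem}\label{thm:finite}
Let $\cG$ be finite-dimensional and infinitesimally central. Suppose that $\sF$ has finitely many components, that its identity component is a matrix group, and that its Levi subgroup has finite fundamental group. Then $\cG^\sharp$ in Theorem~\ref{thm:main} and $K$ in Theorem~\ref{thm:unique} can be chosen finite-dimensional.

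If $\sF$ is compact, then in Theorem~\ref{thm:main} one can take $K=0$ and $\tilde\sG$ to be an extension of $\sG$ by $\Hom(\fp_0,\fl)$.
\end{theorem}

\begin{proof}
Infinite-dimensional spaces entered only through the covers that kill $o_2$, $o_3$ and $o_2'$. Assume that all covers chosen so far are finite-dimensional. The next class then belongs to a finite-dimensional extension of $\sF$, or to a finite-dimensional crossed module $\sJ\to\sG'$ with cokernel $\sF$.

Let $\tilde\sS$ be the universal covering group of $\sS$. By Levi's theorem, the homomorphism $\tilde\sS\to\sF$ lifts through every surjection of finite-dimensional Lie groups onto $\sF$. By naturality, the class therefore vanishes on $\tilde\sS$. The kernel of $\tilde\sS\to\sS$ is finite, so averaging a primitive shows that the class vanishes on $\sS$. By Lemma~\ref{lem:efface}(ii), the next cover can be chosen finite-dimensional.

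If $\sF$ is compact, all three classes vanish by averaging. We can then take $V_i=\fp_i$ with zero differential, so $K=0$.
\end{proof}

The hypothesis on $\sF$ holds for compact groups, connected solvable matrix groups, complex semisimple groups and $\mathsf{SL}(n,\R)$ with $n\ge3$. It fails for $\mathsf{SL}(2,\R)$.

\subsection{Sharpness}

\begin{proposition}\label{prop:sharp}
Let $\sF$ be a connected Lie group whose Levi subgroup $\sS$ has infinite fundamental group. Then there is a finite-dimensional, infinitesimally central 2-crossed module with $\pi_0=\sF$ and $\pi_1=\pi_2=\R/\Z$ that is not equivalent to any finite-dimensional adjusted 2-crossed module.
\end{proposition}

\begin{proof}
We first define an invariant of an infinitesimally central $\cG$. The construction~\eqref{eq:Gu} makes sense for $V_0=0$, where $Q=\fn$ and $\vartheta_h=\tau_h|_\fn$. Take $W=\fp_1$ and a linear section $u:\fp_1\to\fn$. We obtain an extension $\sG^u/\st(\sH)$ of $\sF$ by $\Hom(\fp_1,\fp_2)$. Replacing $u$ by $u+\st w$ gives an isomorphic extension, via $(g,y)\mapsto(g,y+g\cdot w-w)$. A weak equivalence $\phi$ induces an isomorphism of extensions, via $(g,y)\mapsto(\phi(g),\phi y)$.

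Suppose that $\cG$ is finite-dimensional and adjusted. Then $\nu$ makes $\fn\to\fp_1$ a surjection of finite-dimensional $\sF$-modules. By Weyl's theorem, we can choose $u$ to be $\sS$-equivariant. By~\eqref{F1}, the map $g\mapsto(g,c(g)u)$ is a homomorphism from the preimage of $\sS$ in $\sG$ to $\sG^u$. By~\eqref{F2}, it sends $\bar h$ to $(\bar h,\tau_hu)$. So the extension splits over $\sS$.

Now let $\tilde\sF$ be the universal covering group of $\sF$, with kernel $\Gamma$. The group $\Gamma$ is finitely generated abelian and contains the fundamental group $\Gamma_\sS$ of $\sS$. Choose a homomorphism $\chi:\Gamma\to\Z$ that is non-zero on $\Gamma_\sS$. Consider
\begin{equation}
\R/\Z\xrightarrow{~0~}\Gamma\times\R/\Z\xrightarrow{~\mathrm{pr}_1~}\tilde\sF~,\qquad \{(\gamma,y),(\gamma',y')\}=\chi(\gamma)y'~,
\end{equation}
with trivial actions. This is a 2-crossed module, because $\Gamma$ is central and the lifting is bi-additive. The zero map is a contraction.

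Its invariant is the quotient of $\tilde\sF\times\R$ by $\{(\gamma,-\chi(\gamma))\mid\gamma\in\Gamma\}$. A splitting over $\sS$ would lift to a homomorphism $\tilde\sS\to\tilde\sF\times\R$. The second component of this lift vanishes, since $\tilde\sS$ is semisimple. This forces $\chi(\Gamma_\sS)=0$, a contradiction.
\end{proof}

\subsection{Comments}

For a crossed module, that is, for trivial $\sL$, infinitesimal centrality means that $\fg$ acts trivially on $\ker\st$. Our construction then gives $\tilde\sG=\sG$, and we can take $V_2=0$. So the necessary condition of~\cite[Remark 2.2]{LW25} becomes sufficient after multiplying by a contractible abelian crossed module. This does not conflict with the Chern--Weil obstruction of~\cite{LW25}. The definition used there also requires $\kappa_1(g,\st Y)=g\act Y-Y$, which says that $\nu$ is trivial on $\fh$. For the same reason, the equivalence relation in Theorem~\ref{thm:unique} is coarser than the one in~\cite{LW25}.

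Smooth separability cannot be dropped from the implication (i)$\Rightarrow$(ii). Take $\sL=\sG=\R$ and $\sH=\Z^2\times\R$, with trivial actions, $\st(\sL)=0$, $\st(m,n,y)=m+\sqrt2\,n$ and $\{(m,n,y),(m',n',y')\}=my'$. The zero map is a contraction. On any $\tilde\cG\times K$, however, \eqref{R2} forces $\kappa(\bar h)Y=-mY$ for $Y\in\fn$, and this is not continuous in $\bar h$.

We do not decide which individual 2-crossed modules have finite-dimensional adjusted models when $\sF$ violates the hypothesis of Theorem~\ref{thm:finite}. Nor do we treat $n$-groups with $n>3$.

\section{Examples}\label{sec:examples}

\subsection{Compact higher homotopy groups}

\begin{proposition}\label{prop:compact}
If $\pi_1$ and $\pi_2$ are compact, then $\cG$ has exactly one contraction. Hence it is equivalent to an adjusted 2-crossed module, for arbitrary $\pi_0$.
\end{proposition}

\begin{proof}
The maps $[\sigma]$ and $[\tau]$ are homomorphisms from compact groups to vector spaces, so they vanish. For the same reason, \eqref{eq:E} has at most one splitting. It has one by averaging, and uniqueness makes it equivariant.
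\end{proof}

\subsection{Infinitesimal adjustments}

\begin{proposition}
Suppose that $\pi_0$, $\pi_1$ and $\pi_2$ are connected. Then $\cG$ is equivalent to an adjusted 2-crossed module if and only if there is a $\fg$-equivariant bilinear map $\lambda:\fn\times\fg\to\fl$ with
\begin{equation}\label{eq:lambda}
\st\lambda(Y,X)=X\act Y~,\quad \lambda(Y,\st Y')=-\{Y,Y'\}-\{Y',Y\}~,\quad \lambda(\st Z,X)=X\act Z
\end{equation}
for all $X\in\fg$, $Y\in\fn$, $Y'\in\fh$ and $Z\in\fl$. This holds whenever the 3-term $L_\infty$-algebra of $\cG$ has an adjustment $\kappa_{1,2,3,4}$ in the sense of~\cite[Section 2.3]{GSTD25}.
\end{proposition}

\begin{proof}
Minus the derivative of a contraction is such a map $\lambda$. Conversely, \eqref{eq:lambda} shows that $[\sigma]$ and $[\tau]$ have zero derivative, so they vanish. In particular, $\sF$ acts trivially on $\pi_1$. The map $Y\mapsto(Y,-\lambda(Y,-))$ induces an equivariant linear section $s$ of $\mathrm{Lie}(\sE)\to\fp_1$. Write $\pi_1$ as the product of a torus and a vector group. Over the torus, \eqref{eq:E} has a unique splitting, and over the vector group we use $\exp\circ s$. Both are equivariant, so $\cG$ is infinitesimally central.

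Given an infinitesimal adjustment, let $\lambda$ be the restriction of $\kappa_3$ to $\fn\times\fg$. The first three adjustment relations of~\cite[Section 2.3]{GSTD25} reduce to~\eqref{eq:lambda}. Consider the relation for $\kappa_3(\mu_2(X_1,Y),X_2)$. The term with $\kappa_4$ vanishes because $\st Y=0$. The two terms with $\kappa_1$ cancel by the second equation in~\eqref{eq:lambda}. What remains is the equivariance of $\lambda$.
\end{proof}

The splitting condition in Proposition~\ref{prop:invariance} does not follow from the other two conditions. Let $\sG$ be the Heisenberg group, $\sH=\R^2$ and $\sL=\R$, with trivial actions and $\st(\sL)=0$. Let $\st(z,y)$ be the central element $z$, and put $\{(z,y),(z',y')\}=zy'$. Then $[\sigma]$ and $[\tau]$ vanish. However, for $0\neq Y\in\fn$, the map $\lambda(Y,-)$ would be an invariant functional on $\fg$ that is non-zero on the center $[\fg,\fg]$. So this 3-group has no adjusted model, even an infinite-dimensional one, and its $L_\infty$-algebra has no adjustment.

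\subsection{Categorified tori}

Toroidal 3-groups are used to describe T-duality in M-theory~\cite{GSTD26,TD26}. The version in~\cite[Section 5.3]{GSTD25} starts from lattices $\Lambda_i\subset V_i$ for $i=0,1,2$ and integral bilinear maps $\langle-,-\rangle_i:V_0\times V_i\to V_{i+1}$ for $i=0,1$. One requires that
\[
T(u,v,w)=\langle u,\langle v,w\rangle_0\rangle_1
\]
is antisymmetric in $u$ and $v$. The 2-crossed module is $\mathcal T=(\Lambda_1\times V_2/\Lambda_2\to\Lambda_0\times V_1\to V_0)$, with
\begin{equation}
\begin{gathered}
\st(\mu,[w])=(0,\mu)~,\qquad \st(\lambda,y)=\lambda~,\\
u\act(\lambda,y)=(\lambda,y+\langle u,\lambda\rangle_0)~,\qquad u\act(\mu,[w])=(\mu,[w+\langle u,\mu\rangle_1])~,\\
\{(\lambda,y),(\lambda',y')\}=(-\langle\lambda,\lambda'\rangle_0,[\langle\lambda,y'\rangle_1])~.
\end{gathered}
\end{equation}
An adjustment is given there under a condition that amounts to $T=0$. Since $\pi_i=V_i/\Lambda_i$, Proposition~\ref{prop:compact} and Theorem~\ref{thm:finite} provide a finite-dimensional adjusted model for every $T$. Here is an explicit one.

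\begin{proposition}
If $T\neq0$, then $\mathcal T$ has no adjustment. For arbitrary $T$, let $\tilde\sG=V_0\times V_1$ with product $(u,z)(u',z')=(u+u',z+z'+\langle u',u\rangle_0)$. Then the pullback $\tilde{\mathcal T}$ has the adjustment
\begin{equation}
\begin{aligned}
\kappa_1((u,z),(X,\xi))&=\big(-\langle X,u\rangle_0,\;\langle X,u\rangle_0-\langle u,X\rangle_0\big)~,\\
\kappa_2((u,z),(y,\xi))&=\langle u,y\rangle_1~,\\
\kappa_3((\lambda,y,z),(X,\xi))&=\langle X,y+z\rangle_1~.
\end{aligned}
\end{equation}
Here $(\lambda,y,z)$ is the element of $\tilde\sH=\sH\times_\sG\tilde\sG$ over $(\lambda,y)$ and $(\lambda,z)$, and $\xi$ is the Lie algebra coordinate belonging to $z$.
\end{proposition}

\begin{proof}
Write $\lambda_a$ for the $\Lambda_0$-component of $a$. In both $\mathcal T$ and $\tilde{\mathcal T}$, we have
\[
\omega_{a,b}X=-T(\lambda_a,X,\lambda_b)=T(X,\lambda_a,\lambda_b)~.
\]
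In $\mathcal T$, the group $\sH$ is abelian and $\sG$ acts trivially on $\fl$. So~\eqref{R3} forces $T$ to be symmetric in its last two arguments. Since it is antisymmetric in the first two, it must vanish.

In $\tilde{\mathcal T}$, the group $\tilde\sG$ acts trivially on $\tilde\fh$ and $\fl$, the map $\st$ vanishes on $\fl$, and
\[
(u,z')\act(\lambda,y,z)=\big(\lambda,\;y+\langle u,\lambda\rangle_0,\;z+\langle\lambda,u\rangle_0-\langle u,\lambda\rangle_0\big)~.
\]
The given maps have $\nu=1$. Hence~\eqref{R1} is the additivity of $\kappa_1$ and $\kappa_2$ in $u$. Relation~\eqref{R2} and the identity $k(\st(\ell))=\sigma_\ell$ can be read off from the actions and the Peiffer lifting. Next,
\[
\kappa_3(b^{-1}a^{-1},X)-\kappa_3(a^{-1},X)-\kappa_3(b^{-1},X)=T(X,\lambda_a,\lambda_b)~,
\]
which completes~\eqref{R3}. Finally, for $g=(u,z')$,
\[
k(g\act h)X-k(h)X=-T(X,\lambda_h,u)=T(\lambda_h,X,u)=\tau_{g\act h}\kappa(g)X~,
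\]
which is~\eqref{R4}.
\end{proof}

\appendix

\section{2-crossed module relations}\label{app:identities}

A 2-crossed module~\cite{Con84} is a complex of groups $\sL\to\sH\to\sG$ with actions of $\sG$ by automorphisms, equivariant maps $\st$, and an equivariant map $\{-,-\}:\sH\times\sH\to\sL$. With $h\act\ell=\ell\{\st(\ell)^{-1},h\}$, the axioms are
\begin{subequations}
\begin{align}
\st\{a,b\}&=aba^{-1}(\bar a\act b^{-1})~,\label{A1}\\
\{\st(\ell),\st(\ell')\}&=\ell\ell'\ell^{-1}\ell'^{-1}~,\label{A2}\\
\{ab,h\}&=\{a,bhb^{-1}\}\,\bar a\act\{b,h\}~,\label{A3}\\
\{a,bh\}&=\{a,b\}\,(\bar a\act b)\act\{a,h\}~,\label{A4}\\
\{\st(\ell),h\}\{h,\st(\ell)\}&=\ell\,(\bar h\act\ell^{-1})~.\label{A5}
\end{align}
\end{subequations}
The action of $\sH$ makes $\sL\to\sH$ a crossed module, and
\begin{equation}\label{A6}
\begin{gathered}
h\act\ell=\{\st(\ell),h\}^{-1}\ell~,\qquad \{h,\st(\ell)\}=(h\act\ell)(\bar h\act\ell^{-1})~,\\
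\{ab,h\}=(a\act\{b,h\})\,\{a,\bar b\act h\}~.
\end{gathered}
\end{equation}
To obtain the last identity, insert $bhb^{-1}=\st\{b,h\}(\bar b\act h)$ into~\eqref{A3}, and use~\eqref{A4} and the second identity. Peiffer liftings with a Lie algebra argument are derivatives at the unit.

\begin{proof}[Proof of Lemma~\ref{lem:identities}]
Differentiating~\eqref{A1} in each argument gives
\begin{equation}\label{A7}
\st\{h,Y\}=hYh^{-1}-\bar hY~,\qquad \st\{Y,h\}=Y-hYh^{-1}+\tau_h\st Y~.
\end{equation}
Their sum is~\eqref{I1} on $\fh$. On $\fg$, \eqref{I1} follows from the equivariance of $\st$, and on $\fl$ it is the derivative of~\eqref{A5} in $\ell$.

The Leibniz rule gives
\begin{equation}\label{A8}
\tau_{ab}X=\tau_aX+a(\tau_bX)a^{-1}~,\qquad \sigma_{\ell\ell'}X=\sigma_\ell X+\ell(\sigma_{\ell'}X)\ell^{-1}~.
\end{equation}
The first identity yields~\eqref{I2} on $\fg$ when combined with~\eqref{A7}, and it yields~\eqref{I3} when combined with~\eqref{A3}. On $\fh$, we compute
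\begin{align*}
\omega_{a,b}\st Y&=\{a,bYb^{-1}\}-\{a,Y\}+\{a,\st\{Y,b\}\}\\
&=\{ab,Y\}-\bar a\{b,Y\}-\{a,Y\}+a\act\{Y,b\}-\bar a\{Y,b\}
\end{align*}
by~\eqref{A7}, \eqref{A3} and~\eqref{A6}. By~\eqref{A4}, $a\act\{Y,b\}=\{Y,ab\}-\{Y,a\}$. Hence $\omega_{a,b}\st Y=(\tau_a+\bar a\tau_b-\tau_{ab})Y$, which completes~\eqref{I2}.

The first identity in~\eqref{I4} is the equivariance of $\st$ on $\fg$, and it is the derivative of~\eqref{A5} in $h$ on $\fh$. The second follows from~\eqref{A8} and from $\ell Z\ell^{-1}=Z+\{\st(\ell),\st Z\}$, which is a derivative of~\eqref{A2}.

For~\eqref{I5}, fix $X\in\fg$ and put $Y_h=\tau_hX$. If $g_s$ is a curve through the unit with velocity $-X$, then $g_s\act h$ and $g_s\act\ell$ have right logarithmic derivatives $Y_h$ and $\sigma_\ell X$. For $y\in\sH$, \eqref{A4} and~\eqref{A6} give
\[
\{a,yb\}=\{a,y\}\,\{\st(\ell),\bar a\act y\}^{-1}\ell~,\qquad \{ya,b\}=\{\st(\ell),y\}^{-1}\ell\,\{y,b'\}~.
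\]
Differentiating $g_s\act\ell=\{g_s\act a,g_s\act b\}$ therefore yields
\begin{equation}\label{A9}
\sigma_\ell X=\{a,Y_b\}+\{Y_a,b'\}-\big\{\st(\ell),\;\bar aY_b+Y_a-\st\{Y_a,b'\}\big\}~.
\end{equation}
Since $X=\bar aX-\st Y_a$, we have $Y_{b'}=\bar aY_b-\tau_{b'}\st Y_a$. By~\eqref{A8} and~\eqref{A7}, it follows that
\[
Y_{b'a}=\bar aY_b+Y_a-\st\{Y_a,b'\}~.
\]
So the last bracket in~\eqref{A9} is $\omega_{\st(\ell),b'a}X$. Finally, $\{Y_a,b'\}=-(\tau_{b'}\tau_a+\omega_{b',a})X$, and~\eqref{A9} becomes~\eqref{I5}.
\end{proof}

\section{Smooth group cohomology}

Here $\sF$ is a finite-dimensional Lie group with Lie algebra $\ff$. The first lemma is the smooth form of a classical construction~\cite{EM47,Nee07}.

\begin{lemma}\label{lem:H3}
Let $\st:\sJ\to\sG'$ be a crossed module of Lie groups whose kernel is a vector space $M$ and whose cokernel is $\sF$. Suppose that $\sJ\to\st(\sJ)$ and $\sG'\to\sF$ are principal bundles. Then the crossed module has a class in $H^3(\sF;M)$ that is natural under morphisms. If this class vanishes, there are a Lie group extension $\sJ\to\tilde\sG\to\sF$ and a homomorphism $p:\tilde\sG\to\sG'$ over $\sF$ with $p|_\sJ=\st$ and $\gamma j\gamma^{-1}=p(\gamma)\act j$.
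\end{lemma}

\begin{proof}
The sheaf of smooth $M$-valued functions on $\sF$ is fine. Hence the principal $\st(\sJ)$-bundle $\sG'\to\sF$ lifts to a principal $\sJ$-bundle $\tilde\sG\to\sF$, uniquely up to isomorphism. Let $p:\tilde\sG\to\sG'$ be the bundle map. Consider lifts $\mu:\tilde\sG\times\tilde\sG\to\tilde\sG$ of the product of $\sG'$ that satisfy
\[
\mu(j\gamma,j'\gamma')=j\,(p(\gamma)\act j')\,\mu(\gamma,\gamma')~.
\]
This condition is consistent by the Peiffer identity. Its solutions are the sections of an affine bundle over $\sF^2$ with fiber $M$, so a solution exists.

The associator of $\mu$ descends to a smooth 3-cocycle $\sF^3\to M$. Changing $\mu$ by a 2-cochain changes the associator by the coboundary of that cochain. This defines the class. It is natural because $(\tilde\sG,\mu)$ can be pushed forward and pulled back along morphisms. If it vanishes, we can choose $\mu$ associative. Left and right multiplications are diffeomorphisms, so $\tilde\sG$ is then a Lie group with the stated properties.
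\end{proof}

Part (ii) of the next lemma belongs to the theory of Hochschild and Mostow~\cite{Hoc54,HM62}. We prove it in the form that we need.

\begin{lemma}\label{lem:efface}
Let $V$ and $P$ be $\sF$-modules with $P$ finite-dimensional, and let $o\in H^p(\sF;\Hom(V,P))$ with $p>0$.
\begin{enumerate}
\item[(i)] There is a cover $V'\to V$ such that $o$ vanishes in $H^p(\sF;\Hom(V',P))$.
\item[(ii)] Suppose that $V$ is finite-dimensional, that $\sF$ has finitely many components, and that its identity component is a matrix group. If $o$ vanishes on a Levi subgroup $\sS$, then $V'$ can be chosen finite-dimensional.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $M=\Hom(V,P)$.

(i) Let $\mathscr D$ be the free convenient vector space on the manifold $\sF$, and let $V'=\mathscr D\otimes V$ be the convenient tensor product with the diagonal action~\cite[Sections 5 and 23]{KM97}. The augmentation $\mathscr D\to\R$ makes $V'$ a cover of $V$. We have $\Hom(V',P)=C^\infty(\sF,M)$, and $M$ maps to the constant functions. If $f(g_0,\dots,g_p)$ is a homogeneous cocycle representing $o$, then $(g_1,\dots,g_p)\mapsto f(-,g_1,\dots,g_p)$ is a primitive with values in $C^\infty(\sF,M)$.

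(ii) It suffices to find a finite-dimensional submodule $R\subset C^\infty(\sF)$ containing the constants such that $o$ vanishes in $H^p(\sF;R\otimes M)$, because we can then take $V'=R^*\otimes V$. By coinduction from the identity component and Shapiro's lemma, we may assume that $\sF$ is connected.

Let $\cR=\cR(\sF)$ be the union of all such $R$, that is, the algebra of representative functions. By van Est's theorem, smooth cohomology with finite-dimensional coefficients is $H^\bullet(\ff,\fk;-)$, where $\fk$ belongs to a maximal compact subgroup~\cite{HM62,BW00}. The latter functor commutes with direct limits. Moreover, $\cR\otimes M$ is isomorphic to a sum of copies of $\cR$. It therefore suffices to show that restriction
\begin{equation}\label{eq:restriction}
H^\bullet(\ff,\fk;\cR)\to H^\bullet(\fs,\fk\cap\fs;\cR)
\end{equation}
is injective.

By the structure theorem for connected matrix groups~\cite[Chapter XVIII]{Hoc65}, $\sF=\mathsf Q\ltimes\mathsf B$, where $\mathsf B$ is simply connected and solvable and $\mathsf Q$ is the product of $\sS$ and a torus central in $\mathsf Q$. We choose the maximal compact subgroup inside $\mathsf Q$. The ideal $\mathfrak u=[\ff,\operatorname{rad}\ff]\subset\mathfrak b$ acts nilpotently in every finite-dimensional representation. Its group $\mathsf U$ is thus closed and simply connected, and $\sF/\mathsf U=\mathsf Q\times\R^m$.

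The algebra $\cR$ is the union of the coordinate rings $\mathcal O(\mathbf G)$ of the Zariski closures $\mathbf G$ of $\sF$ in faithful representations. In each $\mathbf G$, the group $\mathsf U$ defines a normal unipotent algebraic subgroup $\mathbf U$. The torsor $\mathbf G\to\mathbf G/\mathbf U$ is trivial, because its base is affine and its group is unipotent. Hence $\mathcal O(\mathbf G)\cong\mathcal O(\mathbf U)\otimes\mathcal O(\mathbf G/\mathbf U)$ as $\mathfrak u$-modules. By the polynomial Poincar\'e lemma, $H^\bullet(\mathfrak u;\cR)$ is $\cR(\mathsf Q)\otimes\cR(\R^m)$, concentrated in degree $0$.

The elements of $\cR(\R)$ are the exponential polynomials. On these, differentiation is surjective, and its kernel consists of the constants. So $H^\bullet(\mathfrak b;\cR)$ is $\cR(\mathsf Q)$, concentrated in degree $0$. The Hochschild--Serre spectral sequence now gives
\[
H^\bullet(\ff,\fk;\cR)=H^\bullet(\mathfrak q,\fk;\cR(\mathsf Q))=H^\bullet(\mathfrak q,\fk;\R)=H^\bullet(\fs,\fk\cap\fs;\R)~.
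\]
The second equality holds because a non-trivial irreducible finite-dimensional $\mathsf Q$-module has no relative cohomology: either the Casimir element of $\fs$ or the central torus acts non-trivially on it. Finally, the constants are a direct summand of the $\fs$-module $\cR$, so~\eqref{eq:restriction} is injective.
\end{proof}

\end{document}
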